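\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\co}{\colon\,}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\oJ}{\overline J}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cEnd}{\mathcal{E}\!\mathit{nd}}

\title[Derived equivalence and rational points]{Derived equivalent Calabi--Yau and\\ rationally connected varieties\\ with and without rational points}
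\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the existence of a rational point is not a derived invariant of simply connected Calabi--Yau varieties over $\bQ$, in any dimension $n\ge3$, nor of rationally connected fourfolds. In each of our pairs one variety has a rational point, while the other has points over every completion of $\bQ$ but over no number field of odd degree. This answers a question of Esnault negatively for both classes. The two Calabi--Yau threefolds are explicit, and become isomorphic over $\overline\bQ$.
\end{abstract}
\keywords{derived category, rational point, index, Calabi--Yau threefold, rationally connected variety, compactified Jacobian, Mukai duality, Hasse principle}
\subjclass[2020]{Primary 14F08; Secondary 14G05, 14G12, 14J32, 14M22, 14H40}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Background}
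\label{sec:background}
Let $X$ and $Y$ be smooth projective varieties over a field $k$ whose derived categories of coherent sheaves are $k$-linearly equivalent. Esnault asked whether $Y$ must have a $k$-point when $X$ does; see \cite{AAFH}. The answer is yes if the canonical bundle is ample or anti-ample, since then $X\cong Y$ \cite{BO}, and it is also yes for curves of genus $1$ \cite{AKW}. Hassett and Tschinkel \cite{HT} proved that derived equivalent K3 surfaces have the same index, so that a rational point on one gives a zero-cycle of degree $1$ on the other. Auel and Bernardara \cite{AB} showed that the derived category of a del Pezzo surface carries a good deal of information about its points and its rationality.

The first counterexamples are due to Addington, Antieau, Frei and Honigs \cite{AAFH}. They observed that for a curve of genus $g$ the Jacobian $\Pic^0$ is derived equivalent to the torsor $\Pic^{g-1}$, which by work of Poonen and Stoll \cite{PS} can fail to have rational points. By letting the curve move on a K3 surface they also obtained a pair of hyperk\"ahler fourfolds. These varieties all carry nonzero holomorphic $2$-forms. As far as we know, no counterexample has been given in the remaining Beauville--Bogomolov class, that of simply connected Calabi--Yau varieties of dimension at least $3$, or among rationally connected varieties. (The arithmetic of a family of derived equivalent Calabi--Yau threefolds is studied in \cite{HHLV}, where what fails is weak approximation.) Our aim is to settle the question for these two classes.

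We use the duality of \cite{AAFH} and the parity argument of \cite{PS}, applied to a new family of curves. After recalling some facts in Section \ref{sec:review}, we write down in Section \ref{sec:curves} a family of genus-$2$ curves over $\bP^2$ whose total space is a double cover of $\bP^1\times\bP^2$. No member of the family has a real point, but every member over every $p$-adic field has a divisor of degree $1$. In Section \ref{sec:pairs} we pass to the compactified Jacobians of degrees $0$ and $1$. The main result, Theorem \ref{thm:main}, says that these are derived equivalent rationally connected fourfolds, that suitable base changes are derived equivalent Calabi--Yau varieties of every dimension $n\ge 3$, and that in each pair the first variety has a $\bQ$-point while the second has index $2$. In particular, the theorem of Hassett and Tschinkel has no analogue for Calabi--Yau varieties in any dimension above $2$. No machine computation is needed.

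\subsection{Notation and conventions}
\label{sec:notation}
We write $\cD(X)$ for the bounded derived category of coherent sheaves on $X$. The \emph{index} of a variety is the greatest common divisor of the degrees of its closed points. A \emph{Calabi--Yau $n$-fold} over $\bQ$ is a smooth projective variety $X$ of dimension $n$ such that $X(\bC)$ is connected and simply connected, $\omega_X\cong\cO_X$, and $H^i(X,\cO_X)=0$ for $0<i<n$. Rational connectedness is always meant geometrically. On an integral curve of arithmetic genus $2$, the degree of a torsion-free sheaf $M$ of rank $1$ is $\chi(M)+1$. We abbreviate the determinant of cohomology $\det R\Gamma(M)$ to $\lambda(M)$.

\subsection{Review of compactified Jacobians}
\label{sec:review}
Let $B$ be a smooth variety in characteristic $0$, and let $f\co\cC\to B$ be a flat projective family of geometrically integral curves of arithmetic genus $2$ with planar singularities. Torsion-free sheaves of rank $1$ and degree $d$ on the fibers are parametrized by a projective $B$-scheme $\pi\co\oJ^d\to B$. It represents the \'etale sheafification of the moduli functor, and its formation commutes with base change \cite{AK}. The map $\pi$ is flat, with geometrically integral fibers of dimension $2$ \cite{AIK}. The open subscheme $J^d$ of line bundles is dense in each fiber and smooth over $B$, with relative tangent bundle $\pi^*R^1f_*\cO_\cC$.

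Suppose that $f$ has a section through the smooth loci of the fibers. On the open subset of $\oJ^0\times_B\oJ^0$ where at least one of the two sheaves is invertible, the Poincar\'e bundle is given by
\begin{equation}
\label{eq:poincare}
\cP_0|_{(L,M)}=\lambda(L\otimes M)\otimes\lambda(\cO)\otimes\lambda(L)^{-1}\otimes\lambda(M)^{-1}.
\end{equation}
Arinkin \cite[Theorems A and C]{Ar} showed that its direct image on $\oJ^0\times_B\oJ^0$ is a coherent sheaf, flat over each factor, whose restriction to each geometric fiber over $B$ is the kernel of a derived equivalence. (His results are stated for one curve and hold in families; see also \cite{ADM}.) This extends Mukai's duality \cite{Mu} across the singular fibers.

\section{A family of genus-2 curves}
\label{sec:curves}

\subsection{The equations}
\label{sec:equations}
For $t=(t_0,t_1,t_2)$ put
\[
b=t_0^2+t_2^2,\qquad c=t_1^2+t_2^2,\qquad a=t_2^2-20(b+c),
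\]
and consider the binary sextic
\begin{equation}
\label{eq:F}
F_t(x,z)=a\,(4x^6+z^6)+4b\,x^5z+4c\,xz^5 .
\end{equation}
We can solve for the $t_i^2$ over $\bZ$:
\begin{equation}
\label{eq:inverse}
t_0^2=-a-19b-20c,\qquad t_1^2=-a-20b-19c,\qquad t_2^2=a+20b+20c.
\end{equation}
Hence over any field $(a,b,c)\ne0$ whenever $t\ne0$. Since $F$ has bidegree $(6,2)$, the equation $y^2=F_t(x,z)$ defines a double cover $\cC$ of $\bP^1\times\bP^2$ over $\bQ$. Let $f\co\cC\to\bP^2$ be the projection, with fibers $C_t$. The direct image of $\cO_\cC$ on $\bP^1\times\bP^2$ is $\cO\oplus\cO(-3,-1)$, so
\begin{equation}
\label{eq:hodge}
R^1f_*\cO_\cC\cong\cO_{\bP^2}(-1)^{\oplus2}.
\end{equation}

\begin{lemma}
\label{lem:square}
Let $k$ be an algebraically closed field of characteristic different from $2$, and let $t\in k^3$ be nonzero. If $F_t$ is the square of a cubic form, then $k$ has characteristic $5$ and $a\ne0$.
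\end{lemma}
\begin{proof}
Suppose $F_t=(g_3x^3+g_2x^2z+g_1xz^2+g_0z^3)^2$. Then $g_3^2=4a$, $g_0^2=a$, $g_3g_2=2b$ and $g_0g_1=2c$. If $a$ were $0$, then $b$ and $c$ would vanish too. So $a\neq0$ and $g_0g_3\ne0$. The three middle coefficients give
\[
g_2^2=-2g_1g_3,\qquad g_1g_2=-g_0g_3,\qquad g_1^2=-2g_0g_2 .
\]
Multiplying the outer equations and substituting the middle one, we obtain $5(g_0g_3)^2=0$.
\end{proof}

Thus in characteristic $0$ every $C_t$ is geometrically integral. It has arithmetic genus $2$ and planar singularities, so Section \ref{sec:review} applies to $f$.

\subsection{The singular members}
\label{sec:singular}
Here we work over $\bC$ and use the affine coordinate $x$, setting $z=1$. We have $F_t=t_0^2M_0+t_1^2M_1+t_2^2M_2$, where
\[
\begin{aligned}
M_0&=-20(4x^6+1)+4x^5,\\
M_1&=-20(4x^6+1)+4x,\\
M_2&=-39(4x^6+1)+4x^5+4x.
\end{aligned}
\]
The image of the differential of $t\mapsto F_t$ at $t$ is therefore
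\[
V_t=\operatorname{span}\{M_i : t_i\ne0\}\subset H^0(\bP^1,\cO(6)).
\]
The substitution $x=2^{-1/3}\xi$ puts the sextic in the symmetric form
\begin{equation}
\label{eq:sym}
F_t=a(\xi^6+1)+\beta\xi^5+\gamma\xi,\qquad \beta=2^{1/3}b,\quad\gamma=2^{5/3}c.
\end{equation}
If $a\ne0$, then neither $0$ nor $\infty$ is a root, and solving two linear equations shows that $\xi=u$ is a multiple root exactly when
\begin{equation}
\label{eq:dual}
4\beta/a=u^{-5}-5u,\qquad 4\gamma/a=u^5-5u^{-1}.
\end{equation}
The first expression has absolute value at least $4$ if $|u|\ge1$, and the second does if $|u|\le1$. Consequently
\begin{equation}
\label{eq:small}
|\beta|<|a|\text{ and }|\gamma|<|a|\quad\Longrightarrow\quad F_t\text{ has six distinct roots.}
\end{equation}
In particular, each $M_i$ has distinct roots.

No two of the $M_i$ have a common root. Indeed,
\[
\begin{gathered}
M_0-M_1=4x(x^4-1),\qquad 20M_2-39M_1=4x(20x^4-19),\\
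20M_2-39M_0=-4x(19x^4-20),
\end{gathered}
\]
so a common root would be a root of $M_0$ or $M_1$ with $|x|>0.9$. But for such $x$ we have $|x|^6>\frac12$, and hence $20|4x^6+1|>40|x|^6>4\max(|x|^5,|x|)$.

The following transversality statement is what will make the compactified Jacobians smooth.

\begin{proposition}
\label{prop:transverse}
Let $t\in\bC^3$ be nonzero, and let $D$ be an effective divisor on $\bP^1$ with $2D\le\dv F_t$. Then the restriction map $V_t\to H^0(D,\cO(6)|_D)$ is surjective.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:square}, $\deg D\le2$, and there is nothing to prove if $D=0$. If $\deg D=1$, then $F_t$ has a multiple root, so at least two of the $t_i$ are nonzero. The corresponding $M_i$ do not both vanish on $D$.

Now let $\deg D=2$. We show that all $t_i$ are nonzero, so that $V_t$ is spanned by $\xi^6+1$, $\xi^5$ and $\xi$, and that these three sextics span $H^0(D,\cO(6)|_D)$.

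If $a=0$, then $F_t=4xz(bx^4+cz^4)$, and exactly one of $b,c$ must vanish. By \eqref{eq:inverse} all $t_i$ are nonzero. The divisor $D$ is $2[0]$ or $2[\infty]$. In the first case $\xi^6+1$ and $\xi$ span, and in the second $\xi^6+1$ and $\xi^5$ do.

If $a\ne0$, rescale $t$ so that $a=1$. The second derivative of \eqref{eq:sym} is $10\xi^3(3\xi+2\beta)$, so $F_t$ has no root of multiplicity $4$ or more. Thus $D=[u]+[v]$ with $u\ne v$. Put $s=u+v$, $r=uv$, and
\[
h=\frac{u^5-v^5}{u-v}=s^4-3rs^2+r^2 .
\]
Comparing \eqref{eq:dual} at $u$ and at $v$ gives $h=-5r^5$ and $h=-5r^{-1}$. So $r^6=1$ and $|h|=5$. By adjoining $r$, $s^2$, $s$ and $u$ in turn, we see that $u$ lies in a number field $K$ whose degree is a power of $2$. By \eqref{eq:dual}, so do $\beta$ and $\gamma$. Now $1$, $2^{1/3}$, $2^{2/3}$ are linearly independent over $K$, while $b\in2^{2/3}K$ and $c\in2^{1/3}K$. Since $a=1$, none of the three expressions in \eqref{eq:inverse} vanishes.

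Finally, $\xi^5$ and $\xi$ span $H^0(D,\cO(6)|_D)$ unless $u^4=v^4$. In that case $h=u^4$ and $|u|^2=|r|=1$, which contradicts $|h|=5$.
\end{proof}

\subsection{Divisor classes of degree one}
\label{sec:arithmetic}
Next we examine the curves $C_t$ over local fields. The coefficients in \eqref{eq:F} were chosen so that the answer depends neither on $t$ nor on the $p$-adic field.

\begin{lemma}
\label{lem:local}
If $t\in\bP^2(\bR)$, then $C_t$ is smooth and has no real point, but $\Pic^1_{C_t}(\bR)\ne\emptyset$. If $K$ is a finite extension of $\bQ_p$ and $t\in\bP^2(K)$, then $C_t$ has a divisor of degree $1$, defined over $K$ and supported in the smooth locus.
\end{lemma}
\begin{proof}
For real $t\neq0$ we have $b,c\ge0$ and $a\le-19(b+c)<0$. Hence $|\beta|,|\gamma|<|a|$, and $C_t$ is smooth by \eqref{eq:small}. Since $|\xi|^5+|\xi|\le\xi^6+1$ for real $\xi$, the form $F_t$ is negative definite, so $C_t(\bR)=\emptyset$. The Weierstra{\ss} points fall into three conjugate pairs $W_i,\overline W_i$, and $W_1+W_2+W_3$ is linearly equivalent to $\overline W_1+\overline W_2+\overline W_3$. Subtracting the canonical class gives a real point of $\Pic^1_{C_t}$.

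Now let $K$ be $p$-adic, and scale $t$ to be integral with nonzero reduction. We use a model of $C_t$ which is finite and flat of degree $2$ over $\bP^1_{\cO_K}$. If its special fiber is geometrically integral, then by the Weil bounds that fiber has smooth points over the extensions of the residue field of degrees $m$ and $m+1$, for $m$ large. Hensel's lemma lifts them to the unramified extensions of $K$ of the same degrees, and we obtain a divisor of degree $1$.

For $p$ odd we take the model $y^2=F_t$. By Lemma \ref{lem:square}, its special fiber is geometrically integral except possibly when $p=5$ and $a$ is a unit. But $a\equiv t_2^2\pmod 5$, so in that case $(x,z,y)=(0,1,t_2)$ is a smooth rational point of the special fiber, and it lifts to a $K$-point.

For $p=2$ we substitute $y=2w+t_2z^3$ and divide by $4$, which gives the model
\[
w^2+t_2z^3w=t_2^2x^6+bx^5z+cxz^5-5(b+c)(4x^6+z^6).
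\]
If the special fiber were not geometrically integral, this equation would have a solution $w=g_3x^3+g_2x^2z+g_1xz^2+g_0z^3$ over the algebraic closure of the residue field. The coefficients of $x^6$ and $x^3z^3$ would give $g_3^2=t_2^2$ and $t_2g_3=0$, so $t_2=0$ in the residue field. The coefficients of $x^5z$ and $xz^5$ would then give $b=c=0$. So $t$ would reduce to $0$, a contradiction.
\end{proof}

The global consequence is an instance of the parity criterion of Poonen and Stoll \cite{PS}. The implication we need has a short proof, which we include.

\begin{proposition}
\label{prop:parity}
Let $K$ be a number field of odd degree, and let $t\in\bP^2(K)$ be such that $C_t$ is smooth. Then $\Pic^1_{C_t}(K)=\emptyset$.
\end{proposition}
\begin{proof}
Write $C=C_t$. There is an exact sequence
\[
\Pic(C)\to\Pic_{C}(K)\xrightarrow{\ \partial\ }\Br K\to\Br C,
\]
compatible with extension of the ground field. Suppose $\eta\in\Pic^1_C(K)$. At a finite place $v$, the divisor of degree $1$ from Lemma \ref{lem:local} splits the map $\Br K_v\to\Br C_{K_v}$, so $\partial\eta$ has local invariant $0$. At a real place its invariant is $\frac12$. Otherwise $\eta$ would come from a real divisor of degree $1$, whereas all closed points of the real curve have degree $2$. The invariants of $\partial\eta$ add up to $0$ in $\bQ/\bZ$, so $K$ has an even number of real places. This is impossible for a field of odd degree.
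\end{proof}

\section{Some derived equivalent pairs}
\label{sec:pairs}

Let $X=\oJ^0$ and $Y=\oJ^1$ be the compactified Jacobians of $\cC\to\bP^2$. They are projective fourfolds over $\bQ$. Given a morphism $B\to\bP^2$, we write $\cC_B$, $X_B$ and $Y_B$ for the base changes. We first check smoothness. The criterion we use is that of Fantechi, G\"ottsche and van Straten \cite{FGS}, which for double covers of $\bP^1$ can be proved directly.

\begin{proposition}
\label{prop:smooth}
The varieties $X_B$ and $Y_B$ are smooth if $B$ is $\bP^2$ or the line $t_2=0$.
\end{proposition}
\begin{proof}
We may work over $\bC$. Let $A\subset H^0(\bP^1,\cO(6))$ be the open set of sextics which are not squares. Let $\cM$ be the stack of pairs consisting of $F\in A$ and a torsion-free sheaf of rank $1$ on the curve $y^2=F$. Pushing forward to $\bP^1$ identifies $\cM$ with the stack of pairs $(E,\theta)$, where $E$ is a vector bundle of rank $2$ and $\theta\co E\to E(3)$ is traceless with $F=\frac12\tr\theta^2\in A$; see \cite[Proposition 3.6]{BNR}. First-order deformations of such a pair are given by $\bH^1$, and obstructions lie in $\bH^2$, of the complex
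\[
\cEnd(E)\xrightarrow{\ [\theta,\,\cdot\,]\ }\cEnd_0(E)(3)
\]
in degrees $0$ and $1$, where $\cEnd_0$ denotes traceless endomorphisms. Let $\cQ$ be the cokernel of this map. As $\bP^1$ is a curve, $\bH^2=H^1(\cQ)$ and $\bH^1\to H^0(\cQ)$ is surjective.

Let $D$ be the divisor of zeros of $\theta$, so that $2D\le\dv F$. The map $\psi\mapsto\tr(\theta\psi)$ induces a surjection $\cQ\to\cO(6)(-D)$. Its kernel is torsion, because $\cQ$ has rank $1$. It follows that $H^1(\cQ)=0$, so $\cM$ is smooth. It also follows that the differential of $\cM\to A$, which is the composite $\bH^1\to H^0(\cQ)\to H^0(\cO(6))$, has image $H^0(\cO(6)(-D))$.

Proposition \ref{prop:transverse} now says that the map $\bC^3\smallsetminus0\to A$, $t\mapsto F_t$, is transverse to $\cM\to A$. The same is true of its restriction to $t_2=0$, whose differential still has image $V_t$. So both fiber products are smooth. Their degree-$d$ parts are $\bG_m$-gerbes over $\bG_m$-torsors over $\oJ^d\times_{\bP^2}B$, and the proposition follows.
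\end{proof}

Next comes the duality. It is the relative form of the equivalence between $\Pic^0$ and $\Pic^{g-1}$ in \cite{AAFH}; see also \cite{ADM}. Our family has no section over $\bQ$, so we explain why no Brauer twist appears.

\begin{proposition}
\label{prop:duality}
Let $B\to\bP^2$ be a morphism of smooth projective varieties over $\bQ$ such that $X_B$ and $Y_B$ are smooth. Then there is a $\bQ$-linear exact equivalence $\cD(X_B)\cong\cD(Y_B)$.
\end{proposition}
\begin{proof}
A sheaf $M$ of degree $1$ has $\chi(M)=0$, so scalar automorphisms of $M$ act trivially on $\lambda(M)$. Hence $\lambda$ descends to a line bundle on $Y_B$, defined over $\bQ$. Let $j\co U\hookrightarrow X_B\times_BY_B$ be the open set of pairs $(L,M)$ in which at least one sheaf is invertible, and let $\mu\co U\to Y_B$ be the tensor product map. Define
\[
\cP=j_*\bigl(\mu^*\lambda\otimes \mathrm{pr}_2^*\lambda^{-1}\bigr).
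\]
This definition commutes with \'etale base change on $B$. \'Etale locally we may choose a section $\sigma$ of $\cC_B$ through the smooth loci of the fibers, and identify $Y_B$ with $X_B$ by $M\mapsto M'=M(-\sigma)$. We have
\[
\lambda(M)\cong\lambda(M')\otimes M|_\sigma,\qquad
\lambda(L\otimes M)\cong\lambda(L\otimes M')\otimes L|_\sigma\otimes M|_\sigma .
\]
Comparing with \eqref{eq:poincare}, we find that on $U$
\[
\cP|_{(L,M)}\cong\cP_0|_{(L,M')}\otimes\bigl(\lambda(L)\otimes L|_\sigma\otimes\lambda(\cO)^{-1}\bigr).
\]
The factor in parentheses is a line bundle on all of $X_B$, since scalars act on it with weight $\chi(L)+1=0$. Thus, \'etale locally on $B$, the sheaf $\cP$ is Arinkin's sheaf tensored with a line bundle from the first factor. So $\cP$ is coherent, is flat over both factors, and induces an equivalence on each geometric fiber.

By the fiberwise criterion \cite[Proposition 2.15]{HLS}, a relative kernel with these properties induces an equivalence between the total spaces over $\overline\bQ$. An integral functor between smooth projective varieties is an equivalence if it becomes one after a field extension \cite[Lemma 2.12]{Or}, so $\cP$ induces an equivalence over $\bQ$.
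\end{proof}

We now choose the bases. Let $B_3\subset\bP^2$ be the line $t_2=0$, over which our family is
\begin{equation}
\label{eq:pencil}
y^2=4t_0^2x^5+4t_1^2x-20(t_0^2+t_1^2)(4x^6+1).
\end{equation}
For $n\ge4$, fix a rational point $q$ of $\bP^2\times\bP^{n-3}$, and let $B_n$ be a general divisor of bidegree $(1,n-2)$ through $q$, defined over $\bQ$. By Bertini's theorem $B_n$ is smooth, and $X_{B_n}$ and $Y_{B_n}$ are smooth away from the fibers over $q$. They are smooth along those fibers too, because the curve over $q$ is smooth by Lemma \ref{lem:local}. For all $n\ge3$ we put
\[
X_n=X_{B_n},\qquad Y_n=Y_{B_n}.
\]
These are smooth projective varieties of dimension $n$. We can now state the main result.

\begin{theorem}
\label{thm:main}
The varieties $X$ and $Y$ are rationally connected smooth projective fourfolds over $\bQ$, with globally generated anticanonical bundles. For every $n\ge3$, the varieties $X_n$ and $Y_n$ are Calabi--Yau $n$-folds over $\bQ$, and $X_3$ and $Y_3$ are isomorphic over $\overline\bQ$. If $(X',Y')$ is the pair $(X,Y)$ or any of the pairs $(X_n,Y_n)$, then:
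\begin{enumerate}
\item there is a $\bQ$-linear exact equivalence $\cD(X')\cong\cD(Y')$;
\item $X'(\bQ)\ne\emptyset$;
\item $Y'$ has points over $\bR$ and over every $\bQ_p$, but has index $2$. In particular, $Y'(K)=\emptyset$ for every number field $K$ of odd degree.
\end{enumerate}
\end{theorem}

We deal with the fundamental groups first, in a separate lemma.

\begin{lemma}
\label{lem:pi1}
For $n\ge3$, the manifolds $X_n(\bC)$ and $Y_n(\bC)$ are connected and simply connected.
\end{lemma}
\begin{proof}[Proof of Lemma]
We work over $\bC$. Put $B=B_n$, and let $Z$ be the compactified Jacobian over $B$ of degree $d\in\{0,1\}$. The base $B$ is connected and simply connected, by the Lefschetz theorem when $n\ge4$. The fibers of $Z\to B$ are integral. So $Z$ is connected, and by \cite[Lemma 1.5]{No} the fundamental group of a smooth fiber $Z_s$ surjects onto $\pi_1(Z)$.

Suppose we can find a simply connected open subset $N\subset\cC_B$, in the analytic topology, which contains a smooth fiber $C_s$ and lies over an open subset of $B$ on which $\cC_B$ has a holomorphic section $\sigma$ through the smooth loci of the fibers. Sending a point $P$ to $I_P\otimes\cO((d+1)\sigma)$, where $I_P$ is its ideal sheaf in its fiber, defines a map $N\to Z$. On $C_s$ this is an Abel--Jacobi map, so $\pi_1(C_s)\to\pi_1(Z_s)$ is surjective. Then the surjection $\pi_1(C_s)\to\pi_1(Z)$ factors through $\pi_1(N)=1$, and we are done.

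For $n=3$ we take $N=\cC_B$. This is the conic bundle $y^2=M_0t_0^2+M_1t_1^2$ over the $x$-line. Its discriminant $M_0M_1$ has distinct roots by Section \ref{sec:singular}, so it is a smooth rational surface. If $x_0$ is a root of $M_0$, then
\begin{equation}
\label{eq:section}
x=x_0,\qquad y=t_1\sqrt{M_1(x_0)}
\end{equation}
is a section over $B$. As the surface is smooth, the section avoids the singular points of the fibers.

For $n\ge4$ the map $B\to\bP^2$ is surjective, so by \eqref{eq:inverse} there is a point of $B$ at which $a=c=0$. The curve over it is $y^2=4bx^5z$, which is homeomorphic to a $2$-sphere. There is a local section through any of its smooth points. We take for $N$ a small neighborhood of this curve which deformation retracts onto it. By properness, $N$ contains all nearby fibers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with rational connectedness. The fourfold $\cC\times_{\bP^2}\cC$ is geometrically integral, being flat over $\bP^2$ with geometrically integral fibers. Its fiber over $(x_1,x_2)\in\bP^1\times\bP^1$ is the intersection of quadrics
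\[
y_1^2=\sum_iM_i(x_1)t_i^2,\qquad y_2^2=\sum_iM_i(x_2)t_i^2
\]
in $\bP^4$. For general $(x_1,x_2)$ the three ratios $M_i(x_1)/M_i(x_2)$ are distinct, finite and nonzero, and the fiber is a smooth del Pezzo surface of degree $4$. By the theorem of Graber, Harris and Starr \cite{GHS}, a resolution of $\cC\times_{\bP^2}\cC$ is rationally connected. The rational maps
\[
(P,Q)\mapsto\cO(P-Q),\qquad (P,Q)\mapsto\cO(2P-Q)
\]
from it to $X$ and to $Y$ are dominant, because a smooth genus-$2$ curve in its Jacobian is not invariant under infinitely many translations. So $X$ and $Y$, which are smooth by Proposition \ref{prop:smooth}, are rationally connected.

Next let $B$ be $\bP^2$ or $B_n$, and let $\pi\co Z\to B$ be $X_B$ or $Y_B$. The sheaves which are not invertible form a subset of codimension at least $2$ in $Z$. So Section \ref{sec:review} and \eqref{eq:hodge} give
\[
\omega_Z\cong\pi^*\bigl(\omega_B\otimes\cO_{\bP^2}(2)|_B\bigr).
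\]
For $B=\bP^2$ this says that $\omega_Z^{-1}\cong\pi^*\cO(1)$, which is globally generated. For $B=B_n$, adjunction gives $\omega_B\cong\cO_{\bP^2}(-2)|_B$, so $\omega_Z$ is trivial. In the latter case $Z$ is an anticanonical divisor in $T=X\times\bP^{n-3}$ or $T=Y\times\bP^{n-3}$. As $T$ is rationally connected of dimension $n+1$, we have $H^i(\cO_T)=0$ for $i>0$, and so $H^i(\omega_T)=0$ for $i\le n$. The sequence
\[
0\to\omega_T\to\cO_T\to\cO_Z\to0
\]
then shows that $H^i(\cO_Z)=0$ for $0<i<n$. Together with Lemma \ref{lem:pi1}, this proves that $X_n$ and $Y_n$ are Calabi--Yau. The section \eqref{eq:section} is defined over $\overline\bQ$, and twisting by it identifies $X_3$ with $Y_3$ over that field.

Statement (1) is Proposition \ref{prop:duality}. Each of our bases has a rational point, and the curve $C$ over it is smooth by Lemma \ref{lem:local}. The class of $\cO_C$ is a rational point of $X'$, which proves (2). The corresponding fiber of $Y'$ is $\Pic^1_C$. It has points over all completions of $\bQ$ by Lemma \ref{lem:local}. It also contains $C$, which has a zero-cycle of degree $2$.

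It remains to show that $Y'$ has no closed point of odd degree. Since $Y'$ maps to $Y$, it is enough to treat $Y$. The index of a smooth variety equals that of any dense open subset \cite[Proposition 6.8]{GLL}, so we may restrict to the part of $Y$ lying over the smooth curves of the family. There all closed points have even degree, by Proposition \ref{prop:parity}. This proves (3).
\end{proof}

\begin{remark}
\label{rem:comparison}
To compare Theorem \ref{thm:main} with \cite{AAFH}, note that the hyperk\"ahler fourfolds there are also compactified Jacobians of genus-$2$ curves over $\bP^2$. For the curves on a K3 double plane, $R^1f_*\cO$ is $\Omega^1_{\bP^2}$, whose determinant is $\cO(-3)$. For our family the determinant is $\cO(-2)$ by \eqref{eq:hodge}, and this difference is the source of the anticanonical divisors. By \cite{BO}, ``globally generated'' cannot be replaced by ``ample'' in the theorem.

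As in \cite{AAFH}, the argument of Proposition \ref{prop:parity} is a Brauer--Manin obstruction, given by the class in $\Br Y'$ which obstructs the existence of a universal sheaf. In the hyperk\"ahler example that class is transcendental. On $Y_3$ it is algebraic, since the section \eqref{eq:section} provides a universal sheaf over $\overline\bQ$. All our varieties have points everywhere locally, so they say nothing about Esnault's question over local fields.
\end{remark}

\end{document}
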